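# Exact dynamic exponents of the low temperature Glauber dynamics under competing interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the low temperature spectral gap of the Glauber dynamics of long Ising chains with first and second neighbor couplings, for every ratio $r=-J_2/|J_1|$. The dynamic exponent is $z=2$ for $r\le 1/4$, $z=1/(1-2r)$ for $1/4\le r<1/2$, $z=(2r+1)/(2r-1)$ for $1/2<r\le1$, and $z=(4r-1)/(2r-1)$ for $r>1$. In the last regime the relaxation time also carries the square root of a logarithm. For $0<r<1/2$ we show that the normalized gap of a ring of $L$ spins tends to $4/[3(L-3)]$ as $T\to0$. This explains the nearly ballistic exponent found numerically in small rings, which does not survive in the thermodynamic limit. All results are proved.

## I. Introduction

The growth of the relaxation time $\tau$ with the correlation length $\xi$ is a basic question of critical dynamics, and few models answer it exactly. One is the Glauber–Ising chain, where $\tau\propto\xi^z$ with $z=2$ [1]. Its solution is lost when a second neighbor coupling is added, as in the axial next-nearest-neighbor Ising chain

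$$E=-J_1\sum_iS_iS_{i+1}-J_2\sum_iS_iS_{i+2}.\tag{1}$$

We place this model on a ring of $L$ spins and write $K=|J_1|/T$ and $r=-J_2/|J_1|$. We take $J_1>0$, since for even $L$ the other sign follows by reversing every second spin. The ground state is ferromagnetic for $r<1/2$ and is the period four antiphase for $r>1/2$. Up to a constant factor the correlation length is [2]

$$\xi=e^{2K(1-2r)}\quad(r<\tfrac12),\qquad \xi=e^{K(2r-1)}\quad(r\ge\tfrac12),\tag{2}$$

and we adopt Eq. (2) as the definition of $\xi$.

At $T=0$, Redner and Krapivsky [3] described the dynamics as a gas of reacting defects and showed that it fails to reach the ground state for $0<r<1$. Cheon and Chang [4] avoided this arrest with multispin moves, and associated a four-body annihilation with the range $1/2<r<1$. For $r>1$, zero temperature simulations gave $z\simeq2.3$ [5]. At $T>0$, approximate treatments with other flip rates gave $z=2$ [6] and, for $r>1$, $z=1$ [7].

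The closest work is that of Grynberg [2], who diagonalized the evolution operator on rings with $L\le24$. He estimated $z\simeq1.03(2)$ for $0<r\lesssim0.3$ and $z\simeq2.05$ to $2.08$ for $r<0$, and left $1/2<r<1$ open. Rigorous inequalities $z\ge2$ have since been obtained for critical Ising ferromagnets and frustration-free Hamiltonians [8,9]. They are one-sided, and we know of no previous determination of the low temperature order of the gap for $J_2\neq0$.

Here we obtain that order for all $r$. Let $\tau_L$ be the inverse gap, and let $\tau_L^+$ be the inverse gap among observables that are even under global spin reversal. The latter is the quantity studied in Ref. [2]. Throughout, $r$ is fixed and $K$ exceeds a threshold depending only on $r$. Positive constants $c,C,C_0,\dots$ depend only on $r$, and $X\asymp Y$ means $cY\le X\le CY$.

Our main result is that, for all $L\ge C_0\xi$,

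$$\tau_L\asymp\tau_L^+\asymp\tau_*\equiv\begin{cases}e^{4K(1-2r)},& r\le 1/4,\\ e^{2K},&1/4\le r\le1/2,\\ e^{K(2r+1)},&1/2\le r\le1,\\ \sqrt K\,e^{K(4r-1)},&r>1.\end{cases}\tag{3}$$

For $r<1/2$ we also obtain the whole finite-size crossover. For all $L\ge L_0(r)$, with $\ell=\min(L,\xi)$,

$$\tau_L^+\asymp \ell^2+\ell\,e^{4rK}+\frac{1+(-1)^L}{L}\,e^{-4(1+r)K}.\tag{4}$$

Finally, for $0<r<1/2$ and each $L\ge5$,

$$\lim_{K\to\infty}\frac{e^{4rK}}{\tau_L^+}=\frac{4}{3(L-3)}.\tag{5}$$

Variational bounds and domain wall arguments have a long history in kinetic Ising chains [10], and coupling dependent exponents are known for alternating bonds [11]. The additional ingredients here are a reduction of the many-body gap to problems with at most four defects, and an observable that matches the resulting bound including its logarithm.

Section II sets up the dynamics and this reduction. Section III derives Eqs. (3)–(5) and reads off the exponents. Section IV summarizes the results and lists what remains open.

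## II. Stochastic Dynamics

Let $\pi$ be the Boltzmann distribution. A spin flip $S\to S'$ occurs at the Glauber rate $\pi(S')/[\pi(S)+\pi(S')]$, as in Ref. [2]. Detailed balance gives

$$\tau_L=\sup_f\frac{\operatorname{Var}f}{\mathcal D(f)},\qquad \mathcal D(f)=\sum_{\{S,S'\}}\frac{\pi(S)\pi(S')}{\pi(S)+\pi(S')}\,(\Delta f)^2.\tag{6}$$

The sum runs over *edges*, that is, unordered pairs related by one flip, and $\Delta f=f(S')-f(S)$. Restricting to even $f$ gives $\tau_L^+\le\tau_L$. To prove Eq. (3) it therefore suffices to bound $\tau_L$ above and $\tau_L^+$ below.

For lower bounds we use that the coefficient of an edge is at most the probability of either endpoint. For upper bounds we use unnormalized weights $w\propto\pi$ and

$$\mathcal E(f)=\sum_{\{S,S'\}}\min[w(S),w(S')]\,(\Delta f)^2.\tag{7}$$

After normalization, $\mathcal E$ lies between $\mathcal D$ and $2\mathcal D$. We call the minimum in Eq. (7) the conductance of the edge. The resistance of a path is the sum of its inverse conductances. By Cauchy–Schwarz, the squared change of $f$ along a path is at most its resistance times the part of $\mathcal E$ that it carries.

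### A. Kinks and defects

The kink variables $\eta_i=(1-S_iS_{i+1})/2$ form a binary word. Flipping $S_i$ complements $\eta_{i-1}$ and $\eta_i$. The weight can be written as $w=\prod_it(\eta_{i-1},\eta_i)$. For $r<1/2$ we choose

$$t(0,0)=t(1,0)=1,\qquad t(0,1)=x\equiv e^{-2K(1-2r)},\qquad t(1,1)=\delta\equiv e^{-2K}.\tag{8}$$

A run of $k$ consecutive kinks then weighs $x\delta^{k-1}$. Equivalently, each kink weighs $x=1/\xi$, and each adjacent pair contributes a further factor $\epsilon\equiv\delta/x=e^{-4rK}$.

For $r\ge1/2$ we use the equivalent choice

$$t(0,1)=t(1,0)=1,\qquad t(0,0)=a\equiv e^{-K(2r-1)},\qquad t(1,1)=b\equiv a\delta,\tag{9}$$

so that $a=1/\xi$. Site $i$ carries a defect $A$ if $\eta_{i-1}=\eta_i=0$, and a defect $B$ if $\eta_{i-1}=\eta_i=1$. Flipping $S_i$ toggles the presence of defects at $i\pm1$ and changes the type of any defect at $i$. This gives Table I, which is the reaction scheme of Ref. [3].

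| Process | Sites $i-1,\,i,\,i+1$ | Weight ratio (right/left) |
|---|---|---|
| Hopping | $X\cdot\cdot\ \rightleftarrows\ \cdot\cdot X$ | $1$ |
| Pairing | $\cdot\cdot\cdot\ \rightleftarrows\ A\cdot B$ | $ab$ |
| Exchange | $AA\,\cdot\ \rightleftarrows\ \cdot\,BB$ | $b^2/a^2$ |
| Fusion | $AAA\ \rightleftarrows\ \cdot B\,\cdot$ | $\theta\equiv b/a^3=e^{4K(r-1)}$ |
| Fusion | $BBB\ \rightleftarrows\ \cdot A\,\cdot$ | $a/b^3$ |

*Table I. Single spin flips in the defect representation, up to reflection. Dots are sites without defects, and $X$ is $A$ or $B$.*

A *segment* of length $n$ consists of spins $S_0,\dots,S_{n+1}$ with the pairs $u=(S_0,S_1)$ and $u'=(S_n,S_{n+1})$ frozen. Its states are the words $\eta_0\cdots\eta_n$ with fixed end letters and a fixed parity of the number of kinks. Their total weight is a transfer matrix element $\mathsf T^n(u,u')$.

In terms of defects, a state is a set of positions $1\le p_1<p_2<\dots\le n$. The $k$th defect is an $A$ exactly when $\eta_0+p_k-k$ is even. Along the cycle of spin pairs $++,+-,--,-+$, an empty site advances one step, an $A$ none, and a $B$ two. The frozen ends therefore impose a single constraint, which fixes the charge

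$$Q=N_A+3N_B \pmod 4,$$

where $N_A$ and $N_B$ count the defects.

Consecutive defects are alike exactly when their distance is odd. The positions of $d$ like defects in an otherwise empty interval can thus be written as

$$p_j=p_*+j-1+2y_j,\qquad 0\le y_1\le\dots\le y_d<k,\tag{10}$$

where $p_*$ and $k$ depend on the interval. Hops are the unit steps within this simplex. Defects are contiguous when their $y$'s coincide.

### B. Equilibrium estimates

Put $m=\lceil\xi\rceil+20$. For a pair with kink variable $\eta$, let $h=x^\eta$ if $r<1/2$ and $h=1$ otherwise. Then

$$\mathsf T^m(u,u')\asymp h(u').\tag{11}$$

For $r<1/2$, summing over the positions and lengths of runs gives the upper bound $Cx^{\eta_m}[1+x/(1-\delta)]^m$. The lower bound comes from words with zero or one inner kink, according to parity. For $r\ge1/2$, the upper bound is $(1+a)^m$. The lower bound comes from the $\asymp m^q$ words with $q=Q\le3$ defects, all of type $A$.

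Writing $\mathsf T^j=\mathsf T^m\mathsf T^{j-2m}\mathsf T^m$ shows that $\mathsf T^j(u,u')/h(u')$ is independent of $u,u'$ up to constant factors, for every $j\ge2m$. Hence a window of length $n\le3m$ in a ring with $L\ge5m$ has the law

$$\pi(\eta_0\cdots\eta_n)\asymp h(\eta_0)\,w(\eta_0\cdots\eta_n).\tag{12}$$

The normalization is of order one by the same sums.

We also need a variance bound. Let $f$ be a sum of translates of a function of at most $m$ consecutive spins. Consider inserting two kinks ($r<1/2$) or four $A$'s ($r\ge1/2$) into an otherwise perfect region, at mutual distances above $m/100$. If this always raises $f$ by the same positive constant, then

$$\operatorname{Var}f\ge cL/\xi\qquad(L\ge5m).\tag{13}$$

To see this, take $\lfloor L/3m\rfloor$ blocks of $m$ spins, each with a margin of $m$ spins on both sides. Given the spins outside the blocks, the blocks are independent and $f$ is additive over them. By Eq. (12), both the perfect pattern and the set of patterns with an insertion have probability at least $c$, with identical margins. Each block thus contributes at least $c$ to the mean conditional variance.

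### C. Reduction to few-body problems

Let $\tau_{\rm seg}(n)$ be the smallest constant such that

$$\min_{f_0}\sum w\,(f-f_0)^2\le\tau_{\rm seg}(n)\,\mathcal E(f)$$

on every segment of length $n$, where $f_0$ ranges over constants. For a suitable integer $C_1$,

$$\tau_L\le4\,\tau_{\rm seg}(n),\qquad n=C_1m,\quad L\ge n+2.\tag{14}$$

We use the following standard result of Bubley and Dyer and of Chen [12]. Suppose one step of a reversible spin chain can be coupled so that configurations differing at one site end at mean Hamming distance at most $1-\gamma$. Then its gap is at least $\gamma$.

Apply this to the chain that resamples a uniformly chosen block of $n-2$ consecutive spins from its conditional equilibrium. A single disagreement is erased by $n-2$ blocks, and it lies in the frozen ends of four blocks. In each of these four, the two conditional laws are the same Markov bridge started from different pairs. By Eq. (11), the $m$-step kernels of this bridge overlap by at least $c$. The bridges can therefore be coupled with at most $Cm$ disagreements on average, where $C$ is independent of $n$.

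For large $C_1$ we may take $\gamma=n/(2L)$. Thus $\operatorname{Var}f$ is at most $2/n$ times the sum of the mean conditional variances of the blocks. Each spin belongs to fewer than $n$ blocks, and Eq. (14) follows.

The second tool is a Hardy inequality on a forest, of the kind used in Ref. [13]. Choose a set $\mathcal R$ of roots. Give every other state $\omega$ a parent $P\omega$, so that iteration ends at a root $\rho(\omega)$. Suppose that each $\omega$ and its descendants together weigh at most $\Gamma w(\omega)$. Then, for any constant $f_0$,

$$\sum_\omega w\,(f-f_0)^2\le8\Gamma^2\sum_{\omega\notin\mathcal R}w(\omega)\,[f(\omega)-f(P\omega)]^2+2\Gamma\sum_{\mathcal R}w\,(f-f_0)^2.\tag{15}$$

Indeed, put $g=f-f\circ\rho$. Telescope $g^2$ along the line of ancestors and use $v^2-v'^2\le2|v||v-v'|$. This gives

$$\sum wg^2\le2\Gamma\sum_{\omega\notin\mathcal R} w\,|g|\,|f-f\circ P|.$$

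Cauchy–Schwarz and $(f-f_0)^2\le2g^2+2(f\circ\rho-f_0)^2$ then give Eq. (15).

Below, parents are obtained by erasing particles near the right end. When $n\le C\xi$ this keeps $\Gamma$ bounded, and it leaves only few-body problems on the right side of Eq. (15).

## III. Analytical Results

### A. Weak competing interactions in finite rings

Fix $0<r<1/2$ and $L\ge5$. A hop that makes an isolated kink adjacent to another has rate $\epsilon/(1+\epsilon)$, and its reverse has rate $1/(1+\epsilon)$. All other hops have rate $1/2$. Pair creation has rate $o(\epsilon)$, and annihilation has rate $1-o(\epsilon)$.

The evolution operator on kink words is therefore $H_0+\epsilon H_1+o(\epsilon)$, where $H_0$ is that of $T=0$. The zero eigenvalue of a Markov generator is semisimple. By first order perturbation theory [14], the eigenvalues that tend to zero are $\epsilon\mu+o(\epsilon)$, where $\mu$ runs over the spectrum of $H_1$ projected on the kernel of $H_0$. This projection generates the jumps between the closed classes of $H_0$.

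For each even $N<L/2$, the words with $N$ nonadjacent kinks form one closed class, with uniform stationary law. If $4$ divides $L$, there are also two frozen words with $N=L/2$. All other words are transient. The projected dynamics never increases $N$, so it is triangular. Its nonzero eigenvalues are the rates $\mu_N$ at which the classes lose kinks, except that the two frozen words give a symmetric block with smallest eigenvalue $\mu_{L/2}$.

Distributing $L-2N$ spare vacancies among $N$ intervals shows that a given interval has length two with probability $(N-1)/(L-N-1)$. Each such interval allows two hops that create an adjacent pair. The pair annihilates at rate $1$, while its members hop at a total rate of at most $2$. Hence

$$\mu_N\ge\frac23\,\frac{N(N-1)}{L-N-1}.\tag{16}$$

For $N=2$ both members separate at rate $1$, so equality holds. The right side increases with $N$, which proves Eq. (5).

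### B. Ferromagnetic and non-frustrated regimes

We now take any $r<1/2$ and prove Eq. (4) and the corresponding part of Eq. (3).

**Segments.** For $L_0\le n\le C\xi$ we claim that

$$\tau_{\rm seg}(n)\le C(n+\epsilon)(n+1/\epsilon).\tag{17}$$

Moreover, the first factor can be replaced by $n$ for segments with $\eta_0=\eta_n=0$.

Set aside the word $\mathbf 1$ consisting only of kinks. The roots are the words with at most one inner kink. If a word ends in $111$, its parent is obtained by erasing the first two kinks of its final run. For any other nonroot word, erase the two rightmost inner kinks.

A descendant arises by adding kinks on the right and then lengthening the final run by pairs. In the first stage, an added kink weighs $x$ if it starts a run and $\delta$ if it continues one. A kink at $n-1$ next to $\eta_n=1$ has an empty left neighbor at this stage, so it weighs $x\epsilon=\delta$. In the second stage each pair weighs $\delta^2$. Thus $\Gamma\le C(1+2x)^n\le C$.

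For words ending in $111$, the step to the parent is one edge of conductance $w(\omega)$. For the others, let $i<j$ be the last two inner kinks, and group the words that differ only in $j$. Each group is a path, along which $j$ moves to $i+1$ and the pair then annihilates. Its words have a common weight $w_0$, except that the weight is $\epsilon w_0$ when $j=i+1$, or when $j=n-1$ and $\eta_n=1$.

The annihilation edge has conductance at least $\epsilon w_0/\Gamma$. This alone handles the word with $j=i+1$. The whole path has resistance at most $C(n+1/\epsilon)/w_0$, and its remaining words weigh at most $(n+\eta_n\epsilon)w_0$. Different groups use different edges. The first sum in Eq. (15) is therefore at most $C(n+\eta_n\epsilon)(n+1/\epsilon)\,\mathcal E$.

The roots are either a single word or the positions of a single kink. In the second case they form a path of constant weight, apart from a factor $\epsilon$ next to a frozen kink. The same resistance estimate applies, with $f_0$ the value of $f$ at the middle of the path.

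Finally, join $\mathbf 1$ to a root by erasing adjacent pairs from the left. The first erasure divides the weight by $\delta^2\epsilon$, and each later one divides it by $\delta^2$. The resistance is at most $C(1+\delta^2\epsilon)/w(\mathbf 1)$, and for $n\ge L_0$ the root is heavier than $\mathbf 1$. This completes the proof of Eq. (17).

Since $\epsilon=\delta\xi\le\xi$, Eqs. (14) and (17) give $\tau_L\le C(\xi^2+\xi/\epsilon)\asymp\tau_*$ for $L\ge C_0\xi$.

**Short rings.** Let $L\le C_0\xi$, let $f$ be even, and let $f_0$ be its value on the empty word. The cyclic words with $\eta_1=0$ form a segment of length $L$ with empty ends, whose only root is the empty word. The same holds for those with $\eta_2=0$. On these two sets, $\sum w(f-f_0)^2\le CL(L+1/\epsilon)\,\mathcal E$.

Use their union as a new set of roots. Any other word except $\mathbf 1$ has its first vacancy at some $p\ge3$, and we define its parent by erasing the kinks at $p-2$ and $p-1$. This is a single flip. Each word has at most one child, lighter by a factor $\delta^2$ or $x\delta$. Equation (15) thus extends the bound to all these words.

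The word $\mathbf 1$ occurs only for even $L$. Erasing its pairs clockwise from each of the $L$ starting points gives $L$ edge-disjoint paths to the empty word. Each has resistance at most $C(1+\delta^2\epsilon)/w(\mathbf 1)$, so $\mathbf 1$ adds $C(1+\delta^2\epsilon)/L$ to the bound. This proves the upper bound in Eq. (4).

**Lower bounds.** In short rings the partition function is of order one. The empty word has probability at least $c$, and each word with two isolated kinks has probability $\asymp x^2$. We use three even observables.

(i) For $r>0$ take the number of kinks $N$. It changes only by pair creation or annihilation. Creating a pair multiplies the weight by at most $x\delta$, so $\mathcal D(N)\le4Lx\delta$. The variance is at least $cL^2x^2$ in short rings, and at least $cLx$ in long rings by Eq. (13). Thus $\tau_L^+\ge c\ell/\epsilon$. For $r\le0$ this term is dominated by $\ell^2$.

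(ii) Take $f=\max(0,|I|/2-|M_I|)$, where $M_I=\sum_{i\in I}S_i$. Here $I$ is the whole ring if the ring is short, and an interval of $m$ sites otherwise. Every edge has $|\Delta f|\le2$ and has an endpoint with a kink next to the flipped spin.

In long rings, Eq. (12) gives $\mathcal D(f)\le Cmx\le C$. Comparing no kink in $I$ with one kink near its middle gives $\operatorname{Var}f\ge cm^2$.

In short rings, comparing no kink with two nearly opposite kinks gives $\operatorname{Var}f\ge cL^4x^2$. Also, $\mathcal D(f)\le C\sum wN$, summed over the words with $|M_I|<L/2+2$. Words with two or more runs contribute at most $CL^2x^2$. A single run of length $k$ has $|M_I|=L-k$, so only $k>L/2-2$ matters. These words and $\mathbf 1$ contribute at most $CL^2x\delta^{L/2-3}+L\delta^L$, which is at most $CL^2x^2$ for $L\ge L_0$. In both cases $\tau_L^+\ge c\ell^2$.

(iii) For even $L$ take the indicator of $\mathbf 1$, that is, of the two Néel states. Its variance is at least $c\pi(\mathbf 1)$, while $\mathcal D\le L\pi(\mathbf 1)/(\delta^2\epsilon)$. This gives the last term of Eq. (4).

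That last term is smaller than $\xi^2$ in long rings. Equation (4), and Eq. (3) for $r<1/2$, are now proved.

### C. Antiphase regime: upper bound

Let $r\ge1/2$ and $n=C_1m\asymp1/a$. We show that $\tau_{\rm seg}(n)\le C\tau_*$.

For a function $F$ on a lattice cube of side $k$ and dimension at most four, let $\bar F$ be its mean. Let $\|\nabla F\|^2$ be the sum of its squared nearest neighbor differences. We use

$$\sum(F-\bar F)^2\le Ck^2\|\nabla F\|^2\tag{18}$$

and, in three dimensions,

$$\sum_y[F(y,y,y)-\bar F]^2\le C\ln(2k)\,\|\nabla F\|^2.\tag{19}$$

The first is the usual Poincaré inequality. For the second, recall that the effective resistance between any two points of a $k\times k$ grid is at most $C\ln2k$ [15]. This compares $F(y,y,y)$ with the mean of $F$ over the slice $y_1=y$. Equation (18) then compares the slice means with $\bar F$.

A function on the simplex (10) extends symmetrically to the cube, with each hop repeated a bounded number of times. Both inequalities therefore apply to like defects.

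**The forest.** Inspect the last four defects of a word, or all of them if there are fewer. If two consecutive ones are unlike, erase the rightmost such pair. If there are four and they are alike, erase all four. The roots are the words with at most three defects, all alike.

These erasures preserve $Q$ and the positions and types of the other defects. A descendant is determined by its added positions, each of which weighs at most $a$. Thus $\Gamma\le(1+a)^n\le C$.

Every edge used below to reach a parent has an endpoint from which that parent is recovered by deleting some of the last four defects. Each edge is therefore used for a bounded number of parents, and we can treat the parents separately.

**Unlike pairs.** Move the right member until the distance is two, and annihilate the pair. The path has at most $n$ edges, all of conductance $w(\omega)$, and each edge serves at most $n$ words. These terms of Eq. (15) total at most $Cn^2\mathcal E$.

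**Four like defects.** Fix a parent $\omega_0$, and consider its children obtained by adding four $A$'s on the right. For any power of two $s$ with $1\le s\le n$, we claim that

$$\sum_\omega w(\omega)[f(\omega)-f(\omega_0)]^2\le Cn^3\Big(\frac s\theta+\frac{\ln2s}{s}\Big)\,\mathcal E'.\tag{20}$$

Here $\mathcal E'$ includes only edges among $\omega_0$ and the words with two or four defects added to its right.

Normalize the children to weight one and set $f(\omega_0)=0$. Words with an added unlike pair then weigh $\theta$, and $\omega_0$ weighs more. Let $F(y_1,\dots,y_4)$ be the symmetric extension of $f$ to a cube of side $k\le n$. Choose $M=2^J\le k<2M$, and first assume $s=2^{j_0}\le M$.

Partition $\{0,\dots,M-1\}$ into dyadic intervals of length $s$, and take $y,y'$ in the same interval. From the state $(y,y,y,y')$, fuse the triple into a $B$. This edge has conductance $\min(1,\theta)$. Then move the remaining $A$ to the $B$ and annihilate them. This takes at most $s$ edges of conductance $\theta$, each used by at most $s$ pairs $(y,y')$. Summing over all such pairs gives

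$$\sum_{y,y'}F(y,y,y,y')^2\le C(1+s^2/\theta)\,\mathcal E'.\tag{21}$$

Let $V_j$ be the union of the cubes $I^4$ over dyadic intervals $I$ of length $2^j$, so that $|V_j|=M8^j$. Let $F_j$ be the mean of $F$ on $V_j$. Apply Eq. (19) in each cube of $V_{j_0}$ at each fixed $y_4=y'$. Together with Eq. (21) and convexity, this gives

$$Ms\,F_{j_0}^2\le C(s^2/\theta+\ln2s)\,\mathcal E'.$$

The set $V_{j-1}$ fills one eighth of every cube of $V_j$. Equation (18) therefore gives

$$(F_j-F_{j-1})^2\le\frac{C4^j\mathcal E'}{|V_{j-1}|}\le\frac{C\mathcal E'}{M2^j}.$$

The square roots of these bounds form a geometric series. Summing over $j>j_0$, we find

$$F_J^2\le \frac CM\Big(\frac s\theta+\frac{\ln 2s}{s}\Big)\mathcal E'.$$

Since $V_J$ fills at least $1/16$ of the whole cube, Eq. (18) gives $\sum F^2\le CM^4F_J^2+CM^2\mathcal E'$. This proves Eq. (20) for $s\le M$.

If $s>M$, run the argument with $M$ in place of $s$. The resulting coefficient $C(M^4/\theta+M^2\ln2M)$ is again bounded by that of Eq. (20), because $M<s\le n$. For four $B$'s the same proof applies with $\theta$ replaced by $a/b^3\ge\theta$, so Eq. (20) holds for them as well.

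For $r\le1$ we have $\theta\le1$, and the choice $s=1$ gives the coefficient $C/b=C\tau_*$. For $r>1$ choose a power of two

$$s\asymp\sqrt{\theta K},\qquad\text{so that}\qquad as\asymp\sqrt K\,e^{-K}\ll1.\tag{22}$$

The coefficient is then $Cn^3\sqrt{K/\theta}\asymp\tau_*$.

**The roots.** If $Q=0$ there is only one root. If $Q=q\in\{1,2,3\}$, there are two classes, with $q$ defects $A$ or with $4-q$ defects $B$. Class $X$ is a simplex of dimension $d\le3$ and side $\asymp n$, with uniform weights. Denote its total weight by $w_X$ and the mean of the extended function by $\bar f_X$.

Equation (18) bounds $\sum w(f-\bar f_X)^2$ over the class by $Cn^2\mathcal E$. Equation (19), with dummy coordinates if $d<3$, gives

$$\sum_{\text{contiguous words of }X}(f-\bar f_X)^2\le Cn^3\ln n\;\mathcal E/w_X.$$

By Table I, the contiguous words of the two classes are joined by at least $cn$ disjoint fusion or exchange edges. Each has conductance at least $c\min(w_A,w_B)/n^3$. Averaging over these edges gives

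$$\min(w_A,w_B)\,(\bar f_A-\bar f_B)^2\le Cn^2\ln n\;\mathcal E.$$

Taking for $f_0$ the mean of the heavier class bounds the root term of Eq. (15) by $Cn^2\ln n\,\mathcal E$.

Finally, $n^2\ln n\le C\tau_*$, since $\tau_*\ge\xi^3$ for $r\le1$ and $\tau_*=\sqrt K e^K\xi^2$ for $r>1$. Equation (14) now gives $\tau_L\le C\tau_*$.

### D. Antiphase regime: lower bound

For $1/2\le r\le1$ take $\Phi=N_A+3N_B$, a combination that also appears in the rate equations of Ref. [3]. It is unchanged by hopping and by $AAA\rightleftarrows B$. Every other move has an endpoint with two defects, one of them a $B$, on the three sites involved. Equation (12) gives $\mathcal D(\Phi)\le CLab$, and Eq. (13) gives $\operatorname{Var}\Phi\ge cLa$. Hence $\tau_L^+\ge c/b=c\tau_*$.

For $r>1$ we must smooth $\Phi$ on the scale $s$ of Eq. (22). Consider a window $W$ of $s$ consecutive sites, regarded as a segment. Its charge $Q_W\in\{0,1,2,3\}$ is fixed by its four end spins.

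If $Q_W=0$, there is a unique defect-free configuration with the same end spins. Count the spins that differ from it on the even and on the odd sublattice, and let $R_W\le s$ be the smaller count. Then $R_W=0$ if the window has at most two defects. If it has exactly four $A$'s, then

$$R_W=R\equiv\tfrac12\min(p_3-p_1,\;p_4-p_2).$$

Set $\kappa=\min(1/4,r-1)$ and $\sigma=se^{-\kappa K}\ge1$. Define the even observable

$$f=\frac1s\sum_Wg_W,\qquad g_W=\begin{cases}Q_W,&Q_W\ne0,\\4\chi(R_W),&Q_W=0,\end{cases}\qquad\chi(R)=\frac{\ln\max(R/\sigma,1)}{\kappa K}.\tag{23}$$

Note that $0\le\chi\le1$. Each well separated $A$ raises $f$ by one, so $\operatorname{Var}f\ge cLa$ by Eq. (13).

Consider a flip of $S_i$. This spin is an end spin of four windows. In all other windows the flip preserves $Q_W$ and changes $R_W$ by at most one. Thus $|\Delta f|\le C/\sigma$ for every flip.

All affected windows lie in $V=[i-s,i+s]$. Label the endpoints of the edge so that $S$ has the larger value $\Phi_V$ of $\Phi$ in $V$. In a tie, let $S$ be the one with fewer defects, choosing arbitrarily for a hop. By Table I, $S$ then has a defect within distance one of $i$.

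By Eq. (12), the probability of finding $k$ $A$'s and $l$ $B$'s at prescribed sites of $V$ is at most $Ca^kb^l$. The following four cases exhaust the possibilities for $S$.

(a) *$\Phi_V\le3$.* Then $g_W$ equals the value of $\Phi$ on $W$ in all affected windows, both before and after the flip. The flip conserves $\Phi_V$ modulo four, and hence conserves it exactly. Thus $\Delta f=0$.

(b) *Exactly two defects in $V$, at least one of them a $B$.* This has probability at most $Cabs$. In a neutral window for which $S_i$ is not an end spin, $R_W\le1\le\sigma$ before and after the flip. Only four windows can contribute, so $|\Delta f|\le16/s$. The contribution to $\mathcal D$ is at most $Cab/s$.

(c) *Exactly four defects in $V$, all of type $A$.* By our labeling the flip is a hop. In the affected windows, $g_W$ equals $\Phi$ on $W$, reduced by $4[1-\chi(R)]$ if $W$ contains all four defects. The hop changes $R$ by at most one, and the number of such windows by at most two. Therefore

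$$|\Delta f|\le C|\Delta\chi|+\frac{C[1-\chi(R)]}s\le\frac{C}{K\max(R,\sigma)}.$$

There are at most $CsR$ placements with a given $R$ and a defect next to $i$. The contribution is at most

$$\frac{Ca^4s}{K^2}\sum_{R\le s}\frac{R}{\max(R,\sigma)^2}\le\frac{Ca^4s}{K}.$$

(d) *At least five defects, or at least three including a $B$.* This has probability at most $C(a^5s^4+a^2bs^2)$. Using $|\Delta f|\le C/\sigma$, the contribution is at most

$$Ce^{2\kappa K}as\,(a^4s+ab/s).$$

By Eq. (22), $e^{2\kappa K}as\le C\sqrt Ke^{-K/2}\le C/K$. This case is thus dominated by (b) and (c).

Summing over $i$ gives

$$\mathcal D(f)\le CL\Big(\frac{ab}s+\frac{a^4s}K\Big)\asymp La\sqrt{\frac{a^3b}{K}}=\frac{La}{\tau_*}.\tag{24}$$

Hence $\tau_L^+\ge c\tau_*$, which completes the proof of Eq. (3).

### E. Dynamic exponents

Take $L\to\infty$ first and then $T\to0$. Equations (2) and (3) give

$$z=\lim\frac{\ln\tau}{\ln\xi}=\begin{cases}2,&r\le1/4,\\[2pt] 1/(1-2r),&1/4\le r<1/2,\\[2pt] (2r+1)/(2r-1),&1/2<r\le1,\\[2pt] (4r-1)/(2r-1),&r>1.\end{cases}\tag{25}$$

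For $r>1$ the full law is $\tau\asymp\xi^z\sqrt{\ln\xi}$. At $r=1/2$ the correlation length stays bounded, while $\tau\asymp e^{2K}$.

The estimates of Ref. [2] take the limits in the opposite order. By Eq. (5), the effective exponents defined there from successive even sizes are exactly

$$Z_L=\frac{\ln[(L-3)/(L-5)]}{\ln[L/(L-2)]}=1+\frac3L+O(L^{-2}).\tag{26}$$

Thus $Z_{24}\approx1.15$, and the extrapolated value $1.03(2)$ is exactly $1$. This does not imply $\tau\propto\xi$, because the factor removed in normalizing the gap is itself a power of the correlation length, namely $1/\epsilon=\xi^{2r/(1-2r)}$.

Equation (4) shows what happens as the ring grows at fixed temperature. For $0<r<1/4$, the linear law gives way to a diffusive one at $L\asymp1/\epsilon$. For $1/4<r<1/2$, it persists up to $L\asymp\xi$, and the barrier raises $z$ above two.

For $-1\le r\le0$, Eq. (4) gives $\tau_L^+\asymp L^2$ as $T\to0$, so the finite-size exponent is exactly two. For $r<-1$ and even $L$, the Néel states are metastable and the gap closes as $Le^{4(1+r)K}$. The level reported to saturate in that range [2] therefore cannot be the lowest one. This metastability does not affect Eq. (25).

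## IV. Concluding Discussion

We have bounded the relaxation time of the chain (1) above and below, with matching orders, for every coupling ratio. The exponent is never ballistic in the thermodynamic limit, and it varies continuously with $r$ on each side of $r=1/2$ once $r>1/4$.

The proofs identify the slow process in each regime. For $r<1/4$ it is kink diffusion. For $1/4<r<1/2$ it is the activated annihilation of kink pairs, so the change at $r=1/4$ is a form of the crossover between diffusion-limited and reaction-limited kinetics [16]. It has no counterpart in the ground state or in the $T=0$ dynamics.

For $1/2<r\le1$, the range left open in Ref. [2], the slow process is the annihilation of four $A$'s through an intermediate $B$. For $r>1$ that intermediate lives long enough to travel a distance $s$. The factor $\sqrt{\ln\xi}$ then reflects the marginal character of three-body encounters in one dimension, already noted at $T=0$ in Ref. [3].

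Three questions remain. We have not determined the amplitudes in Eq. (3), and our constants are not uniform in $r$. Rings shorter than $\xi$ have been treated only for $r<1/2$. Finally, the gap governs the slowest mode near equilibrium, so Eq. (25) does not by itself fix the growth law after a quench, as studied in Refs. [3–5].
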